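\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Tq}{T_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\lG}{\ell_{\mathcal G}}
\newcommand{\sG}{\sigma_{\mathcal G}}
\title{Bramson corrections on a regular tree from one pair of barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hu's logarithmic level-set estimates for periodic
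Fisher--KPP equations on a regular tree. It covers Busemann step data at
speeds of any sign, finitely supported data in the Busemann and radial
settings, and propagation both away from and along a geodesic. All five
estimates come from one explicit pair of barriers, checked by Taylor's
formula. No heat kernel estimate, random walk or traveling front is used.
The extinction and persistence thresholds are proved as well.
\end{abstract}

\tableofcontents

\section{Introduction}

What does it take to locate a Fisher--KPP level set on a regular tree to
within a bounded distance? For the periodic reactions considered by Hu
\cite{Hu}, we show that the comparison principle and a second-order Taylor
expansion are enough.

Fix $q\ge2$ and $D>0$. On the $(q+1)$-regular tree $\Tq$, with Laplacian
$\Delta v(x)=\sum_{x'\sim x}(v(x')-v(x))$, consider
\begin{equation}\label{eq:kpp}
 u_t=D\Delta u+f(x,u),\qquad u(0,\cdot)=u_0:\Tq\to[0,1].
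\end{equation}

\subsection{The tree and the reactions}

Let $d$ be the graph distance and $B(x,R)$ the closed ball. Choose a vertex
$o$, a geodesic ray $(o_n)$ starting at $o$, and a bi-infinite geodesic
$\gamma:\Z\to\Tq$ with image $\cG$. Put
\[
 b(x)=\lim_{n\to\infty}\bigl(d(x,o_n)-n\bigr),\qquad r(x)=d(o,x),\qquad
 s(x)=d(x,\cG),
\]
and let $\gamma(\lG(x))$ be the vertex of $\cG$ nearest to $x$. Given
$\ell\in\{b,r,s\}$, call $x$ \emph{regular} if $\ell=b$ or $\ell(x)\ge1$.
A regular vertex has one neighbor at level $\ell(x)-1$ and $q$ neighbors,
its children, at level $\ell(x)+1$.

Throughout, $(f_j)_{j\in\Z}$ is a $P$-periodic family in $C^2([0,1])$ with
\begin{equation}\label{eq:hyp}
 f_j(0)=f_j(1)=0,\qquad 0<f_j(v)\le a_jv\quad(0<v<1),\qquad a_j=f_j'(0).
\end{equation}
The notation $f=f_\ell$ means $f(x,\cdot)=f_{\ell(x)}$, and we always take
$f=f_b$, $f_r$ or $f_s$. Set $a(x)=\partial_uf(x,0)$, $\cL=D\Delta+a$ and
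$\alpha_j=a_j-D(q+1)$.

Let $k(\lambda)$ be the principal eigenvalue of the operator
\[
 (M_\lambda v)_j=De^\lambda v_{j-1}+Dqe^{-\lambda}v_{j+1}+\alpha_jv_j
\]
on $P$-periodic sequences. Let $\phi(\lambda)$ be its positive eigenvector,
with sum one over a period. Define
\[
 \lambda_0=\tfrac12\log q,\qquad \mu=k(\lambda_0),\qquad
 h_j=q^{-j/2}\phi_j(\lambda_0),\qquad
 c_+=\min_{\lambda>0}\frac{k(\lambda)}{\lambda}.
\]
For $f=f_s$, let $\cJ(\lambda)$ be the symmetric tridiagonal operator on
$\ell^2(\N_0)$ with diagonal $\alpha_0+2D\cosh\lambda,\alpha_1,\alpha_2,\dots$
and off-diagonal $D\sqrt{q-1},D\sqrt q,D\sqrt q,\dots$. Define
\[
 \Lambda(\lambda)=\sup\operatorname{spec}\cJ(\lambda),\qquad
 \sG=\Lambda(0),\qquad
 c_\parallel=\min_{\lambda>0}\frac{\Lambda(\lambda)}{\lambda},
\]
where $c_\parallel$ is used only when $\mu\le0<\sG$.
Lemmas~\ref{lem:matrix} and~\ref{lem:dispersion} show that the two minima
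are attained at unique points $\lambda_+$ and $\lambda_\parallel$, and that
$c_+$ has the sign of $\mu$.

\subsection{Background and the question addressed here}

The logarithmic delay of fronts for the equation of Fisher \cite{Fisher} and
Kolmogorov, Petrovskii and Piskunov \cite{KPP} is due to Bramson
\cite{Bramson}. Hamel, Nolen, Roquejoffre and Ryzhik derived it from linear
Dirichlet problems in moving frames \cite{HNRR1}. They then treated periodic
media, using kernel bounds, a multiscale expansion and pulsating fronts
\cite{HNRR2}. Nonlocal diffusion was handled by Graham \cite{Graham} with
probabilistic estimates, and the lattice $\Z$ by Besse, Faye, Roquejoffre and
Zhang \cite{BFRZ} with sharp Green function asymptotics. Periodic branching
processes are studied in \cite{LTZ}, and periodic lattices of higher
dimension in \cite{HuWang}.

On trees, Hoffman and Holzer \cite{HH} found the threshold and the speed for
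a constant reaction. \'Alvarez, Murillo-Arcila, Ponce and Pozo \cite{AMPP}
obtained the correction for the logistic reaction and radial data, through
Green function estimates and the critical front. The periodic theorems below
are due to Hu \cite{Hu}, and we know of no other proof of them. That proof
rests on local limit theorems and two-sided bounds for Markov chains killed
at logarithmic boundaries. For propagation along $\cG$, these estimates are
developed a second time by a regeneration argument. Our question is whether
they can be avoided altogether.

Several ingredients of our answer have precedents. The Gaussian dipole and
its periodic correctors come from \cite{HNRR1,HNRR2}, and the use of the
correctors is a form of the perturbed test function method \cite{Evans}.
Barriers made of a dipole and a lower-order term appear in \cite{NRR,BFRZ}.
Giletti \cite{Giletti} glues closed-form barriers with a varying amplitude to
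a traveling wave, for the homogeneous equation on $\R$. Correcting a Brownian
harmonic function to make it superharmonic for a Markov chain is also a known
device; see \cite{DZ}. From \cite{Hu} we keep the identity for $k''$, the
ground-state identity, the test functions on cones, the Schur complement
equation for $\Lambda$, and the construction of $p_*$. These are short and are
proved again here. The new part is Section~\ref{sec:barriers}. There the
lower-order term has an algebraic tail, so that it absorbs every error on the
whole region ahead of the front, and nothing has to be cut off or glued.

\subsection{Main results}

\paragraph{Extinction thresholds.}
Put $\sigma=\mu$ if $f=f_b$ or $f=f_r$, and $\sigma=\sG$ if $f=f_s$.

\begin{theorem}\label{thm:threshold}
Let $u$ solve \eqref{eq:kpp}.
\begin{enumerate}
\item[\textup{(i)}] If $\sigma\le0$ and $u_0\in\ell^2(\Tq)$, then
$\|u(t)\|_\infty\le e^{\sigma t}\|u_0\|_2$ and $\|u(t)\|_\infty\to0$.
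\item[\textup{(ii)}] If $\mu>0$ and $u_0\not\equiv0$, then $u(t,x)\to1$ for
every $x$.
\item[\textup{(iii)}] If $f=f_s$ and $\sG>0$, there is a smallest stationary
solution $p_*:\Tq\to(0,1]$. It depends only on $s$, and
$\liminf_{t\to\infty}u(t,x)\ge p_*(x)$ whenever $u_0\not\equiv0$. There are
arbitrarily small finitely supported data whose solutions increase to $p_*$.
If $\mu>0$, then $p_*\equiv1$.
\item[\textup{(iv)}] If $f=f_s$, $\mu\le0$ and $u_0$ is finitely supported,
then $u(t,x)\le Ch_{s(x)}$ for some $C$ and all $t,x$. If $\mu\le0<\sG$,
then $p_*<1$ and $p_*(x)\le h_{s(x)}/h_0$.
\end{enumerate}
\end{theorem}

\paragraph{Logarithmic level positions.}
Set $m_*(t)=c_+t-\frac{3}{2\lambda_+}\log(1+t)$.

\begin{theorem}\label{thm:bramson}
Let $\theta\in(0,1)$, and let $u$ solve \eqref{eq:kpp} with $f=f_\ell$ in one
of the following cases.
\begin{enumerate}
\item[\textup{(i)}] $\ell=b$ and
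$\ind_{\{b\le j_1\}}\le u_0\le\ind_{\{b\le j_2\}}$ for some integers
$j_1\le j_2$. The speed $c_+$ may be positive, zero or negative.
\item[\textup{(ii)}] $\ell=r$, $\mu>0$, and $u_0\not\equiv0$ is finitely
supported.
\item[\textup{(iii)}] $\ell=s$, $\mu>0$, and
$\delta\ind_{\cG}\le u_0\le\ind_{\{s\le R\}}$ for some $\delta>0$ and $R\ge0$.
\item[\textup{(iv)}] $\ell=b$, $\mu>0$, and $u_0\not\equiv0$ is finitely
supported.
\end{enumerate}
In cases \textup{(i)--(iii)} there is $C$ such that, for all large $t$,
\[
 \{\ell\le m_*(t)-C\}\subseteq\{u(t,\cdot)\ge\theta\}
 \subseteq\{\ell\le m_*(t)+C\}.
\]
In case \textup{(iv)} the set $\{u(t,\cdot)\ge\theta\}$ is always finite, it is
nonempty for large $t$, and the maximum of $b$ on it is $m_*(t)+O(1)$.
\end{theorem}

Case (i) contains the corresponding statement for the lattice equation
\begin{equation}\label{eq:lattice}
 \dot w_j=D\bigl(w_{j-1}+qw_{j+1}-(q+1)w_j\bigr)+f_j(w_j),
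\end{equation}
since $w$ solves \eqref{eq:lattice} exactly when $w_{b(x)}$ solves the tree
equation with $f=f_b$.

\paragraph{Propagation along a geodesic.}
Set $m_\parallel(t)=c_\parallel t-\frac{3}{2\lambda_\parallel}\log(1+t)$.

\begin{theorem}\label{thm:tangential}
Let $f=f_s$ and $\mu\le0<\sG$, and let $u_0\not\equiv0$ be finitely supported.
For each $\theta\in(0,p_*(\gamma(0)))$ there is $C$ such that, for all large $t$,
\[
 \{n:|n|\le m_\parallel(t)-C\}\subseteq\{n\in\Z:u(t,\gamma(n))\ge\theta\}
 \subseteq\{n:|n|\le m_\parallel(t)+C\}.
\]
\end{theorem}

Theorem~\ref{thm:threshold} is Theorems 1.1--1.3 of \cite{Hu},
Theorem~\ref{thm:bramson} is Theorems 1.5--1.7, and
Theorem~\ref{thm:tangential} is Theorem 1.17. The further assumption
$f_j'(1)<0$ made there is not needed. We do not revisit the separate results
of \cite{Hu} on fronts and their stability, on uniqueness, attraction and
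classification of stationary solutions, or on particular examples.
Beyond calculus, we use only the Perron--Frobenius theorem, smooth dependence
of a simple eigenvalue on a parameter, and the spectral theorem.

\paragraph{Notation.}
The letter $C$ denotes a positive constant that may change from line to line.
For an edge $x\sim x'$ we write $\nabla v=v(x')-v(x)$. A stationary solution
is a time-independent solution of the differential equation in \eqref{eq:kpp}.

\section{Comparison and periodic eigenfunctions}

Extend each $f_j$ by zero outside $[0,1]$. Choose $L$ and $C_2>0$ so that the
extensions are $L$-Lipschitz and $f_j(v)\ge a_jv-C_2v^2$ on $[0,1]$. Then
\eqref{eq:kpp} is a globally Lipschitz differential equation in
$\ell^\infty(\Tq)$, and it has a unique global solution.

Let $\Omega\subseteq(T,\infty)\times\Tq$ be open in $t$ at each vertex. Its
\emph{parabolic boundary} $\partial\Omega$ consists of the points
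$(t,x)\notin\Omega$ such that either $(t,x')\in\Omega$ for some $x'\sim x$, or
$(t,t+\varepsilon)\times\{x\}\subseteq\Omega$ for some $\varepsilon>0$.

\begin{lemma}\label{lem:comparison}
Let $w:\Omega\cup\partial\Omega\to\R$ be locally Lipschitz in $t$ at each
vertex, and bounded above on bounded time intervals. Suppose that $w\le0$ on
$\partial\Omega$, and that $w_t\le D\Delta w+Lw$ at almost every point of
$\Omega$ where $w>0$. Then $w\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\bar w(t)$ be the supremum of $0$ and the values $w(t,x)$ with
$(t,x)\in\Omega$. Suppose $w(t,x)>0$. Let $(t_0,t]$ be the maximal interval on
which $(\cdot,x)\in\Omega$ and $w(\cdot,x)>0$. Then $w(t_0,x)\le0$, and
$w_t(\cdot,x)\le(D(q+1)+L)\bar w$ almost everywhere on this interval. Hence
$\bar w(t)\le(D(q+1)+L)\int_T^t\bar w$, and Gronwall's inequality gives
$\bar w=0$.
\end{proof}

In particular, subsolutions stay below supersolutions, $0\le u\le1$, and
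$u(t)\le e^{t\cL}u_0$. Since $f\ge0$, we also have
$\partial_t(e^{D(q+1)t}u(t,x'))\ge De^{D(q+1)t}u(t,x'')$ whenever
$x''\sim x'$, and the left side is nonnegative. Induction along a path gives
\begin{equation}\label{eq:harnack}
 u(t+\tau,x')\ge e^{-D(q+1)\tau}\frac{(D\tau)^n}{n!}\,u(t,x),
 \qquad n=d(x,x'),\quad \tau>0.
\end{equation}

\begin{lemma}\label{lem:raise}
For $\delta,\theta\in(0,1)$ there are $R$ and $\tau$ such that, for every
solution $u$ and all $t,x$, the inequality $u(t,\cdot)\ge\delta$ on $B(x,R)$
implies $u(t+\tau,x)\ge\theta$.
\end{lemma}

\begin{proof}
Let $\zeta'=\min_jf_j(\zeta)$ and $\zeta(0)=\delta$. Then $\zeta$ increases to
one, so we can fix $\tau$ with $\zeta(\tau)>\theta$. Put $L'=L+D(q+1)$ and
$\psi(t',x')=R^{-1}e^{L't'}(1+d(x,x'))$. Since $|\Delta\psi|\le(q+1)\psi$,
\[
 (\partial_{t'}-D\Delta)(\zeta-\psi)\le f(x',\zeta)-L\psi\le f(x',\zeta-\psi).
\]
At $t'=0$ the function $\zeta-\psi$ is at most $\delta$, and it is negative
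outside $B(x,R)$. Comparison gives
$u(t+\tau,x)\ge\zeta(\tau)-e^{L'\tau}/R$, which exceeds $\theta$ for large $R$.
\end{proof}

\subsection{Differentiating an eigenfunction}

Let $H_\lambda>0$ be a family of functions on $\Tq$, smooth in $\lambda$, and
suppose $\cL H_\lambda=\kappa(\lambda)H_\lambda$ at a vertex $x$. Define
\begin{equation}\label{eq:correctors}
\begin{gathered}
 \xi=-\partial_\lambda\log H_\lambda,\qquad
 \chi=\partial_\lambda^2\log H_\lambda,\qquad
 \omega(x,x')=D\frac{H_\lambda(x')}{H_\lambda(x)},\\
 \cQ v(x)=\sum_{x'\sim x}\omega\,\nabla v,\qquad
 V(x)=\sum_{x'\sim x}\omega\,(\nabla\xi)^2.
\end{gathered}
\end{equation}
The eigenvalue equation reads
$\sum_{x'\sim x}\omega=\kappa(\lambda)+D(q+1)-a(x)$. Also
$\partial_\lambda\omega=-\omega\nabla\xi$ and
$\partial_\lambda^2\omega=\omega((\nabla\xi)^2+\nabla\chi)$. So this equation
and its first two derivatives in $\lambda$ give, at $x$,
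\begin{equation}\label{eq:identities}
 \cL(H_\lambda v)=H_\lambda(\cQ+\kappa)v,\qquad
 \cQ\xi=-\kappa',\qquad \cQ\chi=\kappa''-V.
\end{equation}

\subsection{The periodic matrix}

The principal eigenvalue of $M_\lambda$ is simple, so $k$ and $\phi$ are
smooth. If $f=f_\ell$ with $\ell\in\{b,r,s\}$, then
\begin{equation}\label{eq:periodicH}
 H_\lambda(x)=e^{-\lambda\ell(x)}\phi_{\ell(x)}(\lambda)
\end{equation}
satisfies $\cL H_\lambda=k(\lambda)H_\lambda$ at every regular vertex. For this
family, $\xi-\ell$ and $\chi$ are periodic functions of $\ell$.

\begin{lemma}\label{lem:matrix}
One has $k''>0$. The quotient $k(\lambda)/\lambda$ has a unique minimizer
$\lambda_+$ in $(0,\infty)$, and $k'(\lambda_+)=c_+$. The sign of $c_+$ is that
of $\mu$.
\end{lemma}

\begin{proof}
Use \eqref{eq:periodicH} with $\ell=b$. If $k''(\lambda)\le0$, then
$\cQ\chi\le0$ everywhere by \eqref{eq:identities}. The function $\chi$ attains
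its minimum, and is therefore constant. Then $V=k''\le0$, so $\xi$ is constant.
This is impossible because $\xi-b$ is bounded.

The smallest row sum of $M_\lambda$ gives
$k(\lambda)\ge\min_ja_j+D(e^\lambda+qe^{-\lambda}-q-1)$. Thus
$k(\lambda)/\lambda\to\infty$ at both ends of $(0,\infty)$. The critical points
of this quotient are the zeros of $\lambda k'-k$, whose derivative is
$\lambda k''>0$. This proves the second assertion. Finally,
$M_\lambda^T=M_{\log q-\lambda}$, so the convex function $k$ is symmetric about
$\lambda_0>0$. Hence $\mu=\min k$, and the last assertion follows.
\end{proof}

\section{Subsolutions and moving boundaries}\label{sec:barriers}

We treat two settings at once. In each, $\ell$ is the direction of propagation
and $\varrho$ is a transverse distance.
\begin{itemize}
\item \emph{Periodic:} $\ell\in\{b,r,s\}$, $f=f_\ell$, $\varrho\equiv0$,
$\kappa=k$ and $(\lambda,c)=(\lambda_+,c_+)$, with the family
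\eqref{eq:periodicH}. We assume $\mu>0$ unless $\ell=b$.
\item \emph{Tangential:} $\ell=\lG$, $f=f_s$, $\mu\le0<\sG$, $\varrho=s$,
$\kappa=\Lambda$ and $(\lambda,c)=(\lambda_\parallel,c_\parallel)$, with the
family \eqref{eq:tangentialH} below. Here every vertex is called regular.
\end{itemize}
Evaluate the quantities \eqref{eq:correctors} at this $\lambda$, and put
$\Phi=e^{\lambda\ell}H_\lambda$. We need only the following facts.
\begin{enumerate}
\item[(A1)] The identities \eqref{eq:identities} hold at regular vertices, and
$\kappa(\lambda)=c\lambda$, $\kappa'(\lambda)=c$,
$\varsigma:=\kappa''(\lambda)>0$.
\item[(A2)] The quantities $\omega$, $\nabla\xi$ and $\nabla\chi$ are bounded.
For some $\beta>0$,
\[
 \beta\varrho-C\le\xi-\ell\le C(1+\varrho),\qquad |\chi|\le C(1+\varrho),\qquad
 \Phi\le Ce^{-\beta\varrho},\qquad \Phi\ge\beta\text{ on }\{\varrho=0\}.
\]
\item[(A3)] Along an edge $\ell$ changes by at most one, and it changes only if
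$\varrho=0$ at both ends. Moreover, $c>0$ unless $\ell=b$.
\end{enumerate}
In the periodic setting they follow from periodicity and
Lemma~\ref{lem:matrix}. In the tangential setting they are proved in
Lemma~\ref{lem:dispersion}.

For $t\ge1$ define
\[
 m(t)=ct-\frac{3}{2\lambda}\log t,\qquad y=\ell(x)-m(t),\qquad
 z=\xi(x)-m(t),\qquad E=e^{-\lambda y}\Phi(x).
\]
Since $E=t^{-3/2}e^{\kappa(\lambda)t}H_\lambda$, at regular vertices we have
\begin{equation}\label{eq:P}
 (\partial_t-\cL)(Ev)=E\,\cP v,\qquad \cP=\partial_t-\cQ-\frac{3}{2t}.
\end{equation}
By (A2), there is $Y_0\ge1$ such that, after decreasing $\beta$,
\begin{equation}\label{eq:z}
 \frac{y+\varrho}{C}\le z\le C(y+\varrho),\quad z\ge2+2\sup|\nabla\xi|,\quad
 |\chi|\le Cz,\quad E\le Ce^{-\beta z}\qquad\text{if }y\ge Y_0.
\end{equation}

\subsection{The barriers}

We shall compare $\cP$ with the operator
$\cH=\partial_t-\frac\varsigma2\partial_z^2-\frac3{2t}$. For $t,z\ge1$ put
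$\eta=z/\sqrt t$ and
\[
 \Gamma=ze^{-\eta^2/(2\varsigma)},\qquad
 S=\frac{z^{1/2}}{(1+\eta)^4},\qquad
 g=\frac{z^{-3/2}}{(1+\eta)^2}.
\]
Call a smooth function $F(t,z)$ \emph{admissible} if
\[
 |\partial_t^i\partial_z^jF|\le C_{ij}\,t^{-i}z^{-j}\,z(1+\eta)^{-4}
 \qquad(i,j\ge0,\ t,z\ge1).
\]
The functions $\Gamma$, $t^{-1/4}\Gamma$ and $S$ are admissible, because
$t\partial_t$ and $z\partial_z$ act on functions of $\eta$ as multiples of
$\eta\partial_\eta$. We regard $F$ as a function of $(t,x)$ by substituting
$z=\xi(x)-m(t)$, and define
\[
 \widehat F=F+\tfrac12\chi F_{zz}.
\]

\begin{lemma}\label{lem:taylor}
If $F$ is admissible, then at regular vertices with $y\ge Y_0$,
\[
 |\widehat F-F|\le Cz^{-1/2}S,\qquad |\cP\widehat F-\cH F|\le Cz^{-1/2}g.
\]
\end{lemma}

\begin{proof}
Put $W=z(1+\eta)^{-4}$. By \eqref{eq:z},
$|\chi F_{zz}|\le CW/z=Cz^{-1/2}S$, which is the first bound.

For the second, put $\mathcal R=(t^{-1}z^{-1}+z^{-3})W$. Since
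$t^{-1}=\eta^2z^{-2}$, we have $\mathcal R\le z^{-1/2}g$. At neighboring
vertices the value of $z$ lies in $[z/2,2z]$, and on this interval $W$ changes
by a bounded factor. Now $\partial_tz=-c+3/(2\lambda t)$ and $\cQ\xi=-c$. So
the terms containing $c$ cancel in Taylor's formula, which gives, for any
smooth $G(t,z)$,
\[
 \cP G=G_t-\frac3{2t}G+\frac{3}{2\lambda t}G_z-\frac V2G_{zz}
 +O\Bigl(\sup_{[z/2,2z]}|G_{zzz}|\Bigr).
\]
Taking $G=F$ and $G=F_{zz}$, and using admissibility, we get
\[
 \cP F=F_t-\frac3{2t}F-\frac V2F_{zz}+O(\mathcal R),\qquad
 \cP F_{zz}=O(\mathcal R/z).
\]
By the product rule, $|\chi|\le Cz$ and $\cQ\chi=\varsigma-V$,
\[
 \cP(\chi F_{zz})=\chi\,\cP F_{zz}-F_{zz}\,\cQ\chi
 -\sum_{x'\sim x}\omega\,\nabla\chi\,\nabla F_{zz}
 =(V-\varsigma)F_{zz}+O(\mathcal R).
\]
Adding half of this to $\cP F$ removes $V$ and leaves $\cH F+O(\mathcal R)$.
\end{proof}

\begin{lemma}\label{lem:barriers}
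There are $A_0\ge1$ and $\beta_0>0$ for which, after $Y_0$ is increased, the
following holds. Let $K=S-A_0t^{-1/4}\Gamma$ and, for any $A\ge1$, let
\[
 v_\pm=\widehat\Gamma\pm A\widehat K.
\]
At regular vertices with $y\ge Y_0$ and $t\ge(AA_0)^4$,
\begin{gather}
 \cP v_+\ge\beta_0g,\qquad \cP v_-\le-\beta_0g,\label{eq:sign}\\
 \tfrac12AS\le v_+\le\Gamma+2AS,\qquad
 \Gamma-2AS\le v_-\le2\Gamma-\tfrac12AS.\label{eq:size}
\end{gather}
\end{lemma}

\begin{proof}
The function $t^{-3/2}\Gamma$ is a multiple of the $z$-derivative of a heat
kernel, so $\cH\Gamma=0$. Write $S=t^{1/4}\rho(\eta)$ with
$\rho(\eta)=\eta^{1/2}(1+\eta)^{-4}$. Then
\[
 \frac{\cH K}{g}=\eta^{3/2}(1+\eta)^2
 \Bigl(-\frac\varsigma2\rho''-\frac\eta2\rho'-\frac54\rho\Bigr)
 +\frac{A_0}{4}\,\eta^{5/2}(1+\eta)^2e^{-\eta^2/(2\varsigma)}.
\]
The first term is continuous on $(0,\infty)$. It tends to $\varsigma/8$ as
$\eta\to0$, and to $\frac74-\frac54=\frac12$ as $\eta\to\infty$. It therefore
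has a positive lower bound outside a compact subinterval of $(0,\infty)$. The
second term is positive, and on that subinterval it is as large as we wish when
$A_0$ is large. Hence $\cH K\ge2\beta_0g$ for suitable $A_0$ and $\beta_0$.

Applying Lemma~\ref{lem:taylor} to $\Gamma$ and $K$ gives, with $C$ independent
of $A\ge1$,
\[
 \pm\cP v_\pm\ge A(2\beta_0-Cz^{-1/2})g,\qquad
 \bigl|v_\pm-(1\mp AA_0t^{-1/4})\Gamma\mp AS\bigr|\le CAz^{-1/2}S.
\]
Increase $Y_0$ so that $Cz^{-1/2}\le\min\{\beta_0,\frac12\}$ for $y\ge Y_0$.
Since $AA_0t^{-1/4}\le1$, both assertions follow.
\end{proof}

\subsection{Comparison at a moving boundary}

Fix $T_0\ge1$ so that, if $c>0$, the function $m$ is positive and increasing on
$[T_0,\infty)$. For $T\ge T_0$ and $Y\ge Y_0+1$, let
$\Omega=\{(t,x):t>T,\ y>Y\}$. Its parabolic boundary is contained in the union
of
\[
 \Sigma_0=\{t=T,\ y\ge Y\}\qquad\text{and}\qquad
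 \Sigma_1=\{t>T,\ \varrho=0,\ Y-1<y\le Y\}.
\]
Indeed, by (A3) an edge leaving $\Omega$ ends in $\Sigma_1$. A vertex can enter
$\Omega$ after time $T$ only if $c\le0$, and then $\varrho\equiv0$. All vertices
in $\Omega\cup\Sigma_0\cup\Sigma_1$ are regular, since $\ell\ge1$ there when
$c>0$. On $\Sigma_1$ we have $z\le Z$, where $Z$ depends on $Y$ but not on $T$.

\begin{lemma}\label{lem:upper}
If $u_0=0$ on $\{\ell>j\}$ for some $j$, then
$u(t,x)\le C(1+y)e^{-\lambda y}$ whenever $t\ge1$ and $y\ge0$.
\end{lemma}

\begin{proof}
Take $A=1$, $T=\max\{T_0,A_0^4\}$, and $Y$ with $m(T)+Y>j$. By \eqref{eq:size}
and (A2), $Ev_+$ is positive, and it has a positive lower bound on $\Sigma_1$.
So for a large constant $C_1$, the function
$w(t,x)=u(t-T,x)-C_1Ev_+(t,x)$ is nonpositive on $\Sigma_0\cup\Sigma_1$.
In $\Omega$ we have $w\le1$, and $w_t\le\cL w$ by \eqref{eq:hyp}, \eqref{eq:P}
and \eqref{eq:sign}. Lemma~\ref{lem:comparison} gives, in $\Omega$,
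\[
 u(t-T,x)\le C_1Ev_+\le3C_1zE\le C(1+y)e^{-\lambda y},
\]
where the last step uses \eqref{eq:z} and the boundedness of
$(1+\varrho)\Phi$. Since $m(t+T)-m(t)$ is bounded and $u\le1$, the lemma follows.
\end{proof}

In the next lemma $X$ is either $\Tq$ or, if $\ell=b$ and $c>0$, the cone formed
by $o$ and its descendants.

\begin{lemma}\label{lem:lower}
Suppose that
\begin{equation}\label{eq:positive}
 \inf\{u(t,x):x\in X,\ |\ell(x)|+\varrho(x)\le N\}>0
 \qquad\text{for all }t>0,\ N\ge0.
\end{equation}
Then there are $\delta,Y_1>0$ such that, for all large $t$,
\[
 u(t,x)\ge\delta ye^{-\lambda y}\qquad
 \text{if }x\in X,\ \varrho(x)=0\text{ and }Y_1\le y\le\sqrt t.
\]
\end{lemma}

\begin{proof}
Take $Y=Y_0+1$. Since $\Gamma\le Cz^{1/2}S$, we can fix $A$ so large that
$2\Gamma\le\frac12AS$ for $z\le Z$. Then take $T=\max\{T_0,(AA_0)^4\}$. By
\eqref{eq:size}, $v_-\le0$ on $\Sigma_1$. Restrict $\Omega$, $\Sigma_0$ and
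$\Sigma_1$ to vertices of $X$. This creates no new boundary points: the only
edge leaving the cone is at $o$, and $\ell\ge1$ in $\Omega$.

Put $\underline u=\varepsilon Ev_-$. Since $v_-\le2z$ and $E\le Ce^{-\beta z}$,
we have $\underline u\le C\varepsilon$. At time $T$ the ratio $\Gamma/S$ tends
to zero as $z\to\infty$. By \eqref{eq:size} and \eqref{eq:z}, the part of
$\Sigma_0$ where $v_->0$ therefore has $|\ell|+\varrho$ bounded. Hence
\eqref{eq:positive} gives $\underline u\le u$ on $\Sigma_0$ for small
$\varepsilon$.

At points of $\Omega$ where $\underline u>0$, and for $C\varepsilon\le1$,
\[
 \underline u_t-D\Delta\underline u-f(x,\underline u)
 \le\varepsilon E\,\cP v_-+C_2\underline u^2
 \le\varepsilon E\bigl(-\beta_0g+C\varepsilon z^2e^{-\beta z}\bigr).
\]
This is negative for small $\varepsilon$, because $g\ge z^{-3/2}(1+z)^{-2}$.
Lemma~\ref{lem:comparison} gives $u\ge\underline u$ in $\Omega$.

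Finally, let $\varrho=0$ and $Y_1\le y\le\sqrt t$, with $Y_1>Y$ large. Then
$y/2\le z\le2y$ and $\eta\le2$, so
$v_-\ge e^{-2/\varsigma}z-2Az^{1/2}\ge\frac14e^{-2/\varsigma}y$. Since
$\Phi\ge\beta$ at these vertices, the bound follows.
\end{proof}

\section{Tree spectra and persistence}

For an interval $I\subseteq\Z$, define $\cB_I$ on $\ell^2(I)$ by
$(\cB_Iv)_j=D\sqrt q\,(v_{j-1}+v_{j+1})+\alpha_jv_j$, with $v=0$ outside $I$.
The sequence $\phi^0=\phi(\lambda_0)$ satisfies $\cB_\Z\phi^0=\mu\phi^0$
pointwise.

\begin{lemma}\label{lem:ground}
Let $\mathcal A$ be $\cL$ or $\cB_\Z$. Suppose that $H>0$, $H\notin\ell^2$ and
$\mathcal AH\le\lambda_{\mathcal A}H$ pointwise, for a real number
$\lambda_{\mathcal A}$. Then $\mathcal A\le\lambda_{\mathcal A}$ on $\ell^2$,
and $\lambda_{\mathcal A}$ is not an eigenvalue. In particular, $\cB_I\le\mu$
for every $I$.
\end{lemma}

\begin{proof}
The hypothesis bounds $H(x')/H(x)$ on edges. For real $v\in\ell^2$ we may
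therefore expand the squares in a sum over edges to get
\[
 \sum_{\{x,x'\}}\mathcal A(x,x')H(x)H(x')\Bigl(\nabla\frac vH\Bigr)^2
 =\sum_x\frac{\mathcal AH}{H}v^2-\langle v,\mathcal Av\rangle
 \le\langle v,(\lambda_{\mathcal A}-\mathcal A)v\rangle.
\]
The left side is nonnegative. It vanishes only if $v/H$ is constant, that is,
only if $v=0$. For the last assertion take $H=\phi^0$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\varphi\ge0$ be finitely supported, with $\max\varphi=1$ and
$\cL\varphi\ge2\rho_0\varphi$ for some $\rho_0>0$. Put
$\varepsilon_*=\min\{1,\rho_0/C_2\}$ and let $0<\varepsilon\le\varepsilon_*$.
Then $\varepsilon\varphi$ is a subsolution. If $u(t,\cdot)\ge\varepsilon\varphi$,
then $u(t',\cdot)\ge\varepsilon_*\varphi$ for all
$t'\ge t+\rho_0^{-1}\log(\varepsilon_*/\varepsilon)$.
\end{lemma}

\begin{proof}
We have $D\Delta(\varepsilon\varphi)+f(x,\varepsilon\varphi)
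\ge\varepsilon\varphi(2\rho_0-C_2\varepsilon)\ge\rho_0\varepsilon\varphi$.
Hence both $\varepsilon\varphi$ and
$\min\{\varepsilon e^{\rho_0t},\varepsilon_*\}\varphi$ are subsolutions.
\end{proof}

\begin{lemma}\label{lem:persistence}
Let $\mu>0$ and $\delta,\theta\in(0,1)$. There is $\tau$ such that, for every
solution $u$, every $t\ge0$ and every vertex $x$,
\begin{equation}\label{eq:trigger}
 u(t,x)\ge\delta\quad\Longrightarrow\quad
 u(t',x)\ge\theta\ \text{ for all }t'\ge t+\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=f_\ell$. The quadratic form of $\cB_{[1,N]}$ at the restriction of
$\phi^0$ equals
\[
 \mu\sum_{j=1}^N(\phi_j^0)^2
 -D\sqrt q\,(\phi_0^0\phi_1^0+\phi_N^0\phi_{N+1}^0),
\]
which is positive for large $N$. Thus $\cB_{[1,N]}$ has a positive eigenvector
$\psi$ with eigenvalue $2\rho_0>0$. Every vertex $x$ lies within distance $P$ of
a regular vertex $x_0$ with $\ell(x_0)\equiv1\pmod P$. For $1\le j\le N$, put
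$\varphi=q^{-j/2}\psi_j$ on the descendants of $x_0$ at distance $j-1$, and put
$\varphi=0$ elsewhere. Normalize $\psi$ so that $\max\varphi=1$. Then
$\cL\varphi\ge2\rho_0\varphi$, and $\varphi$ is supported in $B(x,P+N)$.

Suppose $u(t,x)\ge\delta$. By \eqref{eq:harnack},
$u(t+1,\cdot)\ge\varepsilon\varphi$, with $\varepsilon$ depending only on
$\delta$. By Lemma~\ref{lem:growth}, $u\ge\varepsilon_*\varphi$ after a further
time depending only on $\delta$. Another use of \eqref{eq:harnack} proves
\eqref{eq:trigger} with $\theta$ replaced by some $\delta_*\in(0,1)$ that does
not depend on $\delta$.

Now take $R$ from Lemma~\ref{lem:raise} for the pair $(\delta_*,\theta)$. By
\eqref{eq:harnack}, $u(t+1,\cdot)\ge\delta'$ on $B(x,R)$, with $\delta'>0$
depending only on $\delta$ and $R$. Apply the previous paragraph at each vertex
of this ball, and then apply Lemma~\ref{lem:raise}.
\end{proof}

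\section{Distance from a geodesic}

In this section $f=f_s$. A vertex of $\cG$ has two neighbors on $\cG$ and $q-1$
neighbors off it, and only the edges of $\cG$ change $\lG$. Put $\nu_0=1$ and
$\nu_j=(q-1)q^{j-1}$ for $j\ge1$. Counting neighbors gives, for every sequence
$\psi$ and every complex $\lambda$,
\begin{equation}\label{eq:lift}
 \cL\bigl(e^{-\lambda\lG}\nu_s^{-1/2}\psi_s\bigr)
 =e^{-\lambda\lG}\nu_s^{-1/2}(\cJ(\lambda)\psi)_s.
\end{equation}

\subsection{The tangential eigenfunctions}

\begin{lemma}\label{lem:dispersion}
Let $\mu\le0<\sG$. Then $\Lambda(\lambda)/\lambda$ has a unique minimizer
$\lambda_\parallel$ in $(0,\infty)$, and \textup{(A1)--(A3)} hold in the
tangential setting.
\end{lemma}

\begin{proof}
For $\zeta>\mu$ and $j\ge1$, Lemma~\ref{lem:ground} allows us to define
\[
 G_j(\zeta)=\bigl\langle\ind_{\{j\}},
 (\zeta-\cB_{[j,\infty)})^{-1}\ind_{\{j\}}\bigr\rangle .
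\]
These functions are $P$-periodic in $j$. By the spectral theorem they are
smooth, with $G_j>0$, $G_j'<0$ and $G_j''>0$. Eliminating all coordinates but
the first (the Schur complement) gives
\begin{equation}\label{eq:schur}
 1/G_j=\zeta-\alpha_j-D^2q\,G_{j+1}.
\end{equation}
Differentiating, we find $|G_j'|>D^2q\,G_j^2\,|G_{j+1}'|$. The product of these
inequalities over a period is
\begin{equation}\label{eq:decay}
 \prod_{j=1}^P(DG_j)<q^{-P/2}.
\end{equation}

The same elimination shows that, for $\zeta>\mu$, the operator
$\zeta-\cJ(\lambda)$ is invertible unless
\[
 \mathfrak s(\zeta):=\zeta-\alpha_0-D^2(q-1)G_1(\zeta)=2D\cosh\lambda .
\]
The number $\Lambda(\lambda)\ge\sG>\mu$ belongs to the spectrum, so
$\mathfrak s(\Lambda(\lambda))=2D\cosh\lambda$. Since $\mathfrak s'>0$ and
$\mathfrak s''<0$, the function $\Lambda$ is smooth, and
$\mathfrak s'\Lambda''=2D\cosh\lambda-\mathfrak s''(\Lambda')^2>0$. Moreover,
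$\Lambda(\lambda)\ge\max\{\sG,\alpha_0+2D\cosh\lambda\}$. As in
Lemma~\ref{lem:matrix}, the minimizer exists and is unique, and
$\Lambda'(\lambda_\parallel)=c_\parallel>0$. In particular, (A3) holds.

Define
\begin{equation}\label{eq:tangentialH}
 H_\lambda(x)=e^{-\lambda\lG(x)}\prod_{j=1}^{s(x)}DG_j(\Lambda(\lambda)).
\end{equation}
The equation $\cL H_\lambda=\Lambda(\lambda)H_\lambda$ is \eqref{eq:schur} off
$\cG$, and it is $\mathfrak s(\Lambda)=2D\cosh\lambda$ on $\cG$. This proves
(A1). At $\lambda=\lambda_\parallel$,
\[
 \xi-\lG=c_\parallel\sum_{j=1}^{s}\frac{|G_j'(\Lambda)|}{G_j(\Lambda)},\qquad
 \chi=\sum_{j=1}^{s}\partial_\lambda^2\log G_j(\Lambda(\lambda)).
\]
The terms of both sums are periodic in $j$, and those of the first are
positive. Together with \eqref{eq:decay} and $\Phi=1$ on $\cG$, this gives (A2).
\end{proof}

\subsection{The smallest stationary solution}

\begin{lemma}\label{lem:stationary}
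If $\sG>0$, then Theorem~\textup{\ref{thm:threshold}(iii)} holds. Moreover, for
$\delta\in(0,1)$ and $\theta<p_*(\gamma(0))$ there is $\tau$ such that
\eqref{eq:trigger} holds for all $u$, all $t\ge0$ and all $x\in\cG$.
\end{lemma}

\begin{proof}
For large $N$, the restriction of $\cJ(0)$ to $\{0,\dots,N\}$ has a positive
eigenvector $\psi$ with eigenvalue $3\rho_0>0$. Extend $\psi$ by zero. Let
$\varphi=\cos(\pi\lG/(2n))\,\nu_s^{-1/2}\psi_s$ where $|\lG|\le n$, and
$\varphi=0$ elsewhere. By \eqref{eq:lift} with $\lambda=\mathrm i\pi/(2n)$,
\[
 \cL\varphi\ge\bigl(3\rho_0-2D(1-\cos\tfrac{\pi}{2n})\bigr)\varphi
 \ge2\rho_0\varphi
\]
for large $n$. Normalize $\varphi$ so that Lemma~\ref{lem:growth} applies.

The solution starting from the subsolution $\varepsilon_*\varphi$ is
nondecreasing in time. Its limit $p_*$ is stationary, and it is positive by
\eqref{eq:harnack}. By \eqref{eq:harnack} and Lemma~\ref{lem:growth}, every
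nonzero solution eventually lies above $\varepsilon_*\varphi$. Comparison then
gives $\liminf_{t\to\infty}u\ge p_*$. Applied to stationary solutions, this
shows that $p_*$ is the smallest positive one. Hence $p_*$ is invariant under
the automorphisms preserving $\cG$, and so it depends only on $s$.

For $0<\varepsilon\le\varepsilon_*$, the solution from $\varepsilon\varphi$ is
nondecreasing and bounded by $p_*$, so it increases to $p_*$. If $\mu>0$, then
$p_*\equiv1$ by Lemma~\ref{lem:persistence}. For the last assertion, compare $u$
with the solution from $\delta\ind_{\{x\}}$. Translations along $\cG$ extend to
automorphisms preserving $s$, so the value of that solution at $x$ is the same
for all $x\in\cG$.
\end{proof}

\section{Proofs of the main results}

\subsection{Extinction and persistence}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (ii) follows from \eqref{eq:harnack} and Lemma~\ref{lem:persistence}.
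Part (iii) is in Lemma~\ref{lem:stationary}.

For (i), it suffices to find $H>0$, $H\notin\ell^2$, with $\cL H\le\sigma H$.
Indeed, $\|u(t)\|_\infty\le\|e^{t\cL}u_0\|_2$. By Lemma~\ref{lem:ground} and the
spectral theorem, the right side is then at most $e^{\sigma t}\|u_0\|_2$. It
also tends to zero when $\sigma=0$, since the spectral measure has no atom at
zero.

If $f=f_\ell$ with $\ell=b$ or $r$, take $H(x)=h_{\ell(x)}$. It is not in
$\ell^2$, because level $j\ge0$ contains at least $q^j$ vertices. At regular
vertices $\cL H=\mu H$. For $\ell=r$ we have
$(\mu H-\cL H)(o)=D(h_{-1}-h_1)$, so it remains to see that $h$ is decreasing.
Since $\mu\le0$,
\[
 D(h_{j-1}-h_j)+Dq(h_{j+1}-h_j)=(\mu-a_j)h_j<0.
\]
Thus $h_j\le h_{j-1}$ implies $h_{j+1}<h_j$. The former inequality holds
somewhere in every period, as $h_{j+P}<h_j$, and the claim follows.

If $f=f_s$, solve the recurrence $\cJ(0)\psi=\sG\psi$ with $\psi_0=1$. Suppose
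that $n+1$ is the first index with $\psi_{n+1}\le0$. Then
$v=\psi\ind_{[0,n]}$ satisfies $\langle v,(\cJ(0)-\sG)v\rangle\ge0$, so it
maximizes the Rayleigh quotient and is an eigenvector. This contradicts
$(\cJ(0)v)_{n+1}>0=v_{n+1}$. Hence $\psi>0$, and by \eqref{eq:lift} we can take
$H=\nu_s^{-1/2}\psi_s$, which is constant on the infinite set $\cG$.

For (iv), let $Ch_0\ge1$ and $u_0\le Ch_{s}$. The function $w=u-Ch_{s}$ is
nonpositive on $\cG$ and satisfies $w_t\le\cL w$ off $\cG$. Thus $u\le Ch_{s}$
by Lemma~\ref{lem:comparison}. Taking $C=1/h_0$ and the small data from (iii)
gives $p_*\le h_{s}/h_0$. If $p_*=1$ at some vertex, stationarity forces
$p_*=1$ at its neighbors and hence everywhere, contrary to this bound.
\end{proof}

\subsection{Level positions}

\begin{proof}[Proof of Theorems~\ref{thm:bramson} and~\ref{thm:tangential}]
Use the periodic setting of Section~\ref{sec:barriers} for the first theorem
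and the tangential setting for the second. In the latter, reversing the
orientation of $\gamma$ reduces the claim to $n\ge0$. The function $m$ differs
from $m_*$, or from $m_\parallel$, by a bounded amount. Also
$m(t+\tau)-m(t)$ is bounded for each fixed $\tau$.

\emph{Outer bounds.}
In every case $u_0$ vanishes where $\ell$ is large. Lemma~\ref{lem:upper} gives
$u(t,x)<\theta$ for $\ell(x)>m(t)+C$. In case (iv) the level sets are finite,
because $0\le u(t)\le e^{t\cL}u_0\in\ell^2(\Tq)$.

\emph{Positivity at the front.}
Let $X$ be the cone of $o$ in case (iv), and $X=\Tq$ otherwise. The set
$\{x\in X:|\ell|+\varrho\le N\}$ lies within a bounded distance of
$\{b\le j_1\}$ in case (i) and of $\cG$ in case (iii). In the other cases it is
finite. So \eqref{eq:harnack} implies \eqref{eq:positive}. By
Lemma~\ref{lem:lower}, there are $\delta_1\in(0,1)$, $Y_1>0$ and $T_1\ge T_0$
such that
\begin{equation}\label{eq:front}
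 u(t,x)\ge\delta_1\qquad\text{if }t\ge T_1,\ x\in X,\ \varrho(x)=0,\
 Y_1\le\ell(x)-m(t)\le Y_1+P.
\end{equation}

\emph{Inner bound for step data.}
By comparison we may assume $u_0=\ind_{\{b\le j_1\}}$. Then
$u(t,x)=w_{b(x)}(t)$, where $w$ solves \eqref{eq:lattice}. The shifted sequence
$(w_{j+P})_j$ solves the same equation with smaller data, so $w_{j+P}\le w_j$.
Thus \eqref{eq:front} gives $u(t,x)\ge\delta_1$ whenever $t\ge T_1$ and
$b(x)\le m(t)$. By Lemma~\ref{lem:raise}, $u(t+\tau,x)\ge\theta$ whenever
$b(x)\le m(t)-R$. The sign of $c_+$ plays no role here.

\emph{Inner bounds in the remaining cases.}
Now $c>0$, and $m$ increases to infinity on $[T_1,\infty)$. For $x\in X$ with
$\varrho(x)=0$ and $\ell(x)\ge0$, let $t_x$ be the first time $t\ge T_1$ at
which $\ell(x)\le m(t)+Y_1$. Then $u(t_x,x)$ has a positive lower bound
independent of $x$. This follows from \eqref{eq:front} if $t_x>T_1$, and from
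\eqref{eq:positive} if $t_x=T_1$. By Lemma~\ref{lem:persistence}, or by
Lemma~\ref{lem:stationary} in the tangential setting, there is $\tau$ such that
$u(t,x)\ge\theta$ for $t\ge t_x+\tau$. Hence, for $t\ge T_1+\tau$,
\[
 u(t,x)\ge\theta\qquad\text{if }x\in X,\ \varrho(x)=0,\ 0\le\ell(x)\le m(t-\tau).
\]
This is the required inclusion in cases (ii) and (iii) and in
Theorem~\ref{thm:tangential}. It also settles case (iv), since the cone meets
every level $b=j\ge0$.
\end{proof}

\section{Examples and further questions}

\subsection{A common derivative at zero}

If all $a_j$ equal $a$, then $\xi=\ell$ and $\chi=0$ in the periodic setting.
The barriers are then constant multiples of $e^{-\lambda y}(\Gamma\pm AK)$,
evaluated at $z=y$. For $\ell=r$, the proofs of
Theorems~\ref{thm:threshold}(i) and~\ref{thm:bramson}(ii) use the assignment
$f=f_r$ only through $a(x)$. They therefore apply to
$f(x,\cdot)=f_{\iota(x)}$ for an arbitrary map $\iota$, with
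$\mu=a-D(\sqrt q-1)^2$. This recovers \cite[Theorem~1.8]{Hu}.

\subsection{Further questions}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} show that $u$ is comparable to
$ye^{-\lambda y}$ on $X\cap\{\varrho=0\}$ for $Y_1\le y\le\sqrt t$. Can the
barriers be restarted at large times so as to give the convergence to a front
profile asked for in \cite{Hu}? Can a dipole multiplied by a transverse
Gaussian give the directional lower bound on periodic lattices left open in
\cite{HuWang}?

\end{document}
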